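# Exact reconstruction thresholds for Vietoris–Rips complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Virk's nerve-theoretic reconstruction theorem for Rips complexes to noisy samples, and show that the resulting sampling conditions are necessary as well as sufficient. For sets of positive reach in ℝᵈ we determine exactly which noise levels, densities and scales guarantee the correct homotopy type. The optimal dimension-free ratio of Hausdorff distance to reach is 0.1382…; the best previous guarantee was about 0.079. We also determine the exact range of Latschev's theorem in terms of dimension, an upper curvature bound and injectivity radius.

## 1. Introduction

The complex Rips(Y,r) consists of the nonempty finite subsets of Y of diameter less than r. Balls B(x,ρ) are open, and contractible spaces are nonempty. For a finite set σ and an integer n ≥ 1, put

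$$\operatorname{rad}_X\sigma=\min_{x\in X}\max_{p\in\sigma}d(x,p),\qquad \theta_n=\sqrt{\frac{n}{2(n+1)}},\qquad \theta_\infty=\frac1{\sqrt2}.$$

### 1.1 Previous results

Virk [V] proved that Rips(X,r) ≃ X if X has a good numerable cover whose members contain exactly the finite sets of diameter less than r. His Dowker–nerve diagram makes this equivalence functorial. He deduced Hausmann's theorem [H] and the exact range r ≤ ℓ/3 for metric graphs with shortest loop of length ℓ. These results use all of X as the vertex set. For samples, the best results known to us are the following.

**Euclidean samples.** Let X ⊂ ℝᵈ have reach at least τ. Attali, Lieutier and Salinas [ALS] showed that a suitable Rips complex of a sample P is homotopy equivalent to X when d_H(P,X) < 0.034τ. Kim, Shin, Chazal, Rinaldo and Wasserman [K+] raised this dimension-free constant to about 0.079 and found the optimal upper bound on the scale. Tight sampling conditions are known for unions of balls [A+]. We know of none for Rips complexes.

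**Gromov–Hausdorff samples.** Latschev's theorem [La] was made quantitative by Majhi [M], and by Komendarczyk, Majhi and Tran [KMT], under the condition d_GH(X,Y) < r/14. The strongest version is due to Oudot and Waas [OW]. They allow a correspondence of distortion

$$\eta\le \frac{1-\mathcal J}{1+\mathcal J}\,r,$$

where 𝒥 is the Jung constant of X at scale r+η. They require r+η to be at most the convexity radius, and at most π/(2√κ) if the curvature bound κ is positive.

For Y = X, Lim, Mémoli and Okutan [LMO] obtained the optimal range r ≤ arccos(−1/(n+1)) on the unit n-sphere. Mémoli and Wang [MW] extended Hausmann's theorem up to the first critical value of the diameter function. They bound this value below by the convexity radius and compute it for spheres.

### 1.2 Results

We first remove the requirement that the cover determine the complex.

**Theorem A.** *Let K be a simplicial complex and X a space. Assign an open set U_σ ⊂ X to each simplex σ, with U_{σ′} ⊂ U_σ whenever σ ⊂ σ′. Suppose that all the sets U_σ and all the subcomplexes*

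$$K_x=\{\sigma\in K:x\in U_\sigma\},\qquad x\in X,$$

*are contractible. Then there is a weak homotopy equivalence g: K → X.*

*It is natural: let (K′,X′,U′) be another such system, φ: K → K′ simplicial, and f: X → X′ continuous with f(U_σ) ⊂ U′_{φ(σ)} for all σ. Then fg ≃ g′φ.*

For a good open cover 𝒰 of a metric space, one can take K to be its nerve. One can also take K to be its Vietoris complex, with U_σ = ⋃{U ∈ 𝒰 : σ ⊂ U}. In that case U_σ is contractible by the nerve theorem, and K_x is a cone with apex x. Thus Theorem A contains Virk's reconstruction theorem and his diagram for such covers.

Theorem A is a fibre lemma in the style of Quillen and has a short proof. Our main results are the sharp theorems that follow from it.

Call P ⊂ ℝᵈ an **(ε,δ)-sample** of a nonempty closed set X if every point of P is at distance at most ε from X, and every point of X is at distance at most δ from some point of P.

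**Theorem B.** *Let d ≥ 2, ε ≥ 0 and τ,δ,r > 0. The following are equivalent.*

1. *Rips(P,r) ≃ X for every closed X ⊂ ℝᵈ of reach at least τ and every (ε,δ)-sample P.*
2. *The same holds for compact X and finite P.*
3. *θ_d r ≤ τ−ε and δ + max{θ_d r, s_d(r)} ≤ r, where*

$$s_d(r)=\Big(\tau^2+(\tau-\varepsilon)^2-2\tau\sqrt{(\tau-\varepsilon)^2-\theta_{d-1}^2r^2}\Big)^{1/2}.$$

Let h\* = 0.3042… be the positive root of 4h⁴+8h³+8h² = 1, and set

$$F(h)=\frac{h(1-2h^2)}{1+2h+2h^2},\qquad \varepsilon^*=F(h^*)=0.1382\ldots,\qquad r^*=2(h^*+\varepsilon^*)=0.8849\ldots$$

**Corollary C.**

(a) *For every d ≥ 2, if X,P ⊂ ℝᵈ are closed, X has reach at least τ, and d_H(P,X) ≤ ε\*τ, then Rips(P,r\*τ) ≃ X.*

(b) *For every ε > ε\* there are a dimension d, a finite disjoint union X ⊂ ℝᵈ of round spheres with reach at least τ, and a finite P with d_H(P,X) ≤ ετ, such that Rips(P,r) ≄ X for every r > 0.*

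Low dimensions allow more noise. With τ = 1 and δ = ε, condition B(3) holds for (d,ε,r) = (2, 0.309, 1.18) and (3, 0.239, 1.09).

For the intrinsic theorem, fix κ ∈ ℝ and n ∈ {1,2,…,∞}. If κ > 0, put

$$D_\kappa=\frac{\pi}{\sqrt\kappa},\qquad \zeta=\frac1{\sqrt\kappa}\arccos\Big(-\frac1{n+1}\Big).$$

Otherwise put D_κ = ζ = ∞. Let sn solve sn″ = −κ·sn with sn(0) = 0 and sn′(0) = 1, and let cs = sn′. For 0 ≤ b ≤ ζ, define J(b) ∈ [0,D_κ/2] by

$$\operatorname{sn}J(b)=2\theta_n\operatorname{sn}(b/2).$$

The function J is continuous and strictly increasing. For finite n, J(b) is the circumradius of the regular n-simplex of edge b in curvature κ.

For finite L with 0 < L ≤ 2D_κ, let **𝒳(κ,n,L)** be the class of compact geodesic spaces of covering dimension at most n in which every triangle of perimeter less than L satisfies the CAT(κ) inequality. It includes the following spaces.

- Closed connected Riemannian n-manifolds with sectional curvature at most κ, for L = 2 min{inj, D_κ}. This follows from Alexandrov's patchwork [BH, II.4.9 and the proof of II.1.7], since every point of such a triangle is at distance less than L/2 from each vertex.
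- Metric graphs with shortest loop of length ℓ, for (κ,n,L) = (0,1,ℓ).

**Theorem D.** *For r,ε > 0, the following are equivalent.*

1. *Rips(Y,r) ≃ X for all X ∈ 𝒳(κ,n,L) and all metric spaces Y with d_GH(X,Y) < ε.*
2. *The same holds for finite Y.*
3. *r+2ε ≤ min{L/3, ζ} and J(r+2ε) ≤ r−2ε.*

*There is also an exact criterion for each individual X ∈ 𝒳(κ,n,L). If r+2ε ≤ min{L/3, ζ}, then Rips(Y,r) ≃ X for all Y with d_GH(X,Y) < ε if and only if*

$$\operatorname{rad}_X\sigma\le r-2\varepsilon\quad\text{for every finite }\sigma\subset X\text{ with }\operatorname{diam}\sigma<r+2\varepsilon.\tag{1}$$

*Finally, Rips(X,r) ≃ X for all X ∈ 𝒳(κ,n,L) and 0 < r ≤ min{L/3, ζ}.*

Within the range of scales treated in [OW], the sufficiency in Theorem D is essentially their result. For closed manifolds that range ends at or before L/4, which is strictly less than min{L/3, ζ}. The larger range and the necessity of the sampling conditions are new. For metric graphs, D(3) reads 6ε ≤ r ≤ ℓ/3−2ε, extending Virk's range to noisy samples.

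The conditions B(3) and D(3) are optimal as guarantees over the stated classes. A particular space or sample may do better.

## 2. Two topological tools

A map is a *Serre microfibration* if every homotopy of a disc in the base, with a given initial lift, lifts for some positive time. We use Weiss's lemma [W, Lemma 2.2]: a Serre microfibration with weakly contractible fibres is a Serre fibration. It is therefore a weak equivalence.

**Proof of Theorem A.** A point y ∈ K lies in the interior of a unique simplex [σ₀ ⊂ … ⊂ σ_k] of the barycentric subdivision sd K. Put m(y) = σ₀.

The set O_σ = {y : m(y) ⊂ σ} is the union of the open stars in sd K of the barycentres of the faces of σ. Hence

$$E=\{(y,x):x\in U_{m(y)}\}=\bigcup_\sigma O_\sigma\times U_\sigma$$

is open in K × X. Both projections of E are microfibrations: keep the other coordinate fixed and use compactness of the disc.

The fibre over y ∈ K is U_{m(y)}. The fibre over x ∈ X is the open star neighbourhood of the full subcomplex sd K_x of sd K, which deformation retracts onto K_x. By Weiss's lemma, both projections are weak equivalences.

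Since each U_σ is contractible, induction over skeleta gives a map g: K → X that sends each closed simplex [σ₀ ⊂ … ⊂ σ_k] into U_{σ₀}. Then y ↦ (y,g(y)) is a section of E → K, so g is a weak equivalence.

Both fg and g′∘sd φ send [σ₀ ⊂ … ⊂ σ_k] into the contractible set U′_{φ(σ₀)}. The same induction constructs a homotopy between them, and sd φ ≃ φ. ∎

If X has the homotopy type of a CW complex, then g is a homotopy equivalence by Whitehead's theorem.

All our counterexamples come from the next lemma. Write K[V] for the subcomplex induced on a vertex set V.

**Lemma 1.** *Let K be a finite complex with vertex set N ⊔ σ, where σ is a maximal simplex. Then the Euler characteristics χ(K[N∪S]), for S ⊂ σ, are not all equal. In particular, for any space X, one of these complexes is not homotopy equivalent to X.*

**Proof.** Consider

$$\sum_{S\subset\sigma}(-1)^{|\sigma\setminus S|}\chi(K[N\cup S]).$$

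A simplex α contributes

$$(-1)^{\dim\alpha}\sum_{\alpha\cap\sigma\subset S\subset\sigma}(-1)^{|\sigma\setminus S|}.$$

This vanishes unless σ ⊂ α, which forces α = σ. The total is therefore ±1. It would be zero if the Euler characteristics were all equal. ∎

We also use two facts about a regular m-simplex in ℝᵐ. If its edge is e, its circumradius is θ_m e. Its inradius is 1/m times its circumradius, so if its vertices v_i are unit vectors, then

$$\min_i\langle x,v_i\rangle\le-|x|/m\qquad\text{for all }x\in\mathbb R^m.\tag{2}$$

## 3. Proof of Theorem B

Rescale so that τ = 1, and put a = 1−ε. The implication B(1) ⇒ B(2) is trivial.

### 3.1 Sufficiency

Let X have reach at least 1, and let T = {z : d(z,X) < 1}. We use two known results.

- **Federer** [F, Theorem 4.8]. The nearest-point projection π: T → X is continuous. If z ∈ T∖X, x = π(z) and u = (z−x)/|z−x|, then B(x+u,1) is disjoint from X.
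- **Kim et al.** [K+, §3]. A nonempty finite intersection of sets X ∩ B(p,ρ) is contractible, provided ρ² ≤ 1+(1−d(p,X))² for each centre p.

In particular, X is a deformation retract of the open set T, so it has CW homotopy type.

For a convex combination c = Σλ_i p_i, define its variance to be V = Σλ_i|p_i−c|². Then

$$\sum_i\lambda_i|p_i-z|^2=|c-z|^2+V\qquad\text{for all }z.\tag{3}$$

If the combination uses at most k+1 points, where k ≥ 1, and their diameter is less than r, then

$$V=\tfrac12\sum_{i,j}\lambda_i\lambda_j|p_i-p_j|^2<\theta_k^2r^2.\tag{4}$$

The next lemma sharpens an estimate of [K+, §5], which has θ_d in place of θ_{d−1}.

**Lemma 2.** *Suppose θ_d r ≤ a. Let σ be a finite set of diameter less than r, with d(p,X) ≤ ε for all p ∈ σ. Then rad_X σ < max{θ_d r, s_d(r)}.*

**Proof.** A point z ∉ T has distance at least a from every point of σ. If z were in conv σ, Carathéodory's theorem would express it using at most d+1 points, with variance at least a². This contradicts (4). Thus conv σ ⊂ T.

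For a probability vector λ on σ, put

$$c_\lambda=\sum_p\lambda_pp,\qquad G(\lambda)=\min_{x\in X}\sum_p\lambda_p|x-p|^2.$$

By (3), the minimum is attained at π(c_λ), which depends continuously on λ. Choose λ maximizing G, and write G₀ = G(λ) and x = π(c_λ).

Fix q ∈ σ. Let λ_t = (1−t)λ + t e_q, where e_q is the unit mass at q, and let x_t = π(c_{λ_t}). Then

$$G_0\ge G(\lambda_t)\ge(1-t)G_0+t|x_t-q|^2 .$$

So |x_t−q|² ≤ G₀ for 0 < t ≤ 1, and letting t → 0 gives |x−q|² ≤ G₀. Hence rad_X σ ≤ √G₀. Since G₀ is the λ-average of these squared distances, |x−p|² = G₀ for every p in the support A of λ.

If c_λ = x, then x is a convex combination of at most d+1 points of A. Its variance is G₀, so G₀ < θ_d²r² by (4).

Otherwise let u = (c_λ−x)/|c_λ−x|, and let c = x+tu be the last point of this ray in conv A. Since |c_λ−x| < 1 and x+u ∉ T, we have 0 < t < 1. The point c lies on a supporting hyperplane of conv A, so it is a convex combination of at most d points of A. Its variance satisfies V < θ_{d−1}²r² < a².

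Applying (3) at x and at x+u gives

$$G_0=t^2+V,\qquad a^2\le(1-t)^2+V.$$

Therefore t ≤ 1−√(a²−V), and

$$G_0\le1+a^2-2\sqrt{a^2-V}<s_d(r)^2.\qquad∎$$

Now assume B(3), and put ρ = max{θ_d r, s_d(r)}. We apply Theorem A with

$$K=\operatorname{Rips}(P,r),\qquad U_\sigma=X\cap\bigcap_{p\in\sigma}B(p,\rho).$$

Each U_σ is nonempty by Lemma 2. It is contractible by the result of Kim et al., because ρ² ≤ 1+a².

For x ∈ X we have K_x = Rips(P ∩ B(x,ρ), r). Choose p_x ∈ P with |x−p_x| ≤ δ. Since ρ ≥ θ_d r > r/2, we have δ ≤ r−ρ < ρ, so p_x is a vertex of K_x. Every vertex p of K_x satisfies |p−p_x| < ρ+δ ≤ r. Thus K_x is a cone with apex p_x, and Theorem A gives B(1).

### 3.2 Necessity

Assume B(3) fails. We construct a shell X = {R ≤ |x| ≤ Λ}, with R ≥ 1 and Λ large. Its reach is R. We also construct the vertex set σ of a regular simplex of edge e ∈ (0,r), with all vertices within ε of X, such that

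$$\operatorname{rad}_X\sigma>r-\delta.\tag{5}$$

**Case 1: θ_d r > 1−ε.** Choose e so close to r that e > r−δ and μ := θ_d e > 1−ε. Let σ be a regular d-simplex of edge e centred at 0, and put R = μ+ε. By (2), for each x ∈ X some p ∈ σ satisfies

$$|x-p|^2\ge|x|^2+\mu^2+2\mu|x|/d\ge2\mu^2(1+1/d)=e^2.$$

This gives (5).

**Case 2: θ_d r ≤ a and s_d(r) > r−δ.** Put R = 1 and q = √(a²−θ_{d−1}²e²). Let σ be a regular (d−1)-simplex of edge e in the hyperplane x_d = q, centred on the last coordinate axis. Its vertices have norm a. For x ∈ X, the mean of |x−p|² over p ∈ σ is

$$|x|^2+a^2-2qx_d\ge1+a^2-2q=s_d(e)^2,$$

because q ≤ 1 ≤ |x|. So (5) holds for e close to r.

**Case 3: θ_d r > r−δ.** Put R = 1 and choose e with θ_d e > r−δ. Place a regular d-simplex of edge e inside X, at distance more than r+δ from ∂X. Its circumradius is θ_d e, which gives (5).

For large Λ, all three examples have the following property.

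> If p ∈ σ and x ∈ X∖{p}, then every point y beyond x on the ray from p through x, with |y−p| ≤ r+δ, lies in X.

This is clear in Case 3. In Cases 1 and 2 we have |p| ≤ |x|, so convexity of the norm gives |y| ≥ |x| ≥ R.

Given x ∈ X, let p be a vertex of σ farthest from x. Then p ≠ x, and |x−p| > r−δ by (5). If |x−p| > r, put y_x = x. Otherwise choose y_x on the ray above with

$$r<|y_x-p|<|x-p|+\delta.$$

In both cases y_x ∈ X, |x−y_x| < δ, and y_x is at distance more than r from a vertex of σ.

By compactness, finitely many of the balls B(y_x,δ) cover X. Let N be the set of their centres. It is disjoint from σ, and every N ∪ S with S ⊂ σ is an (ε,δ)-sample of X. Moreover, σ is a maximal simplex of Rips(N∪σ,r). Lemma 1 shows that B(2) fails. ∎

**Remark 3.** The simplex σ remains maximal at all scales in an open interval around r. Also, if δ ≤ ε, then in Cases 1 and 2 we can take X to be just the sphere |x| = R. Indeed, (5) still holds, and the points y_x are within δ ≤ ε of that sphere.

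## 4. Proof of Corollary C

Take τ = 1 and δ = ε ∈ (0,1). Define s_∞ by using θ_∞ in the formula for s_d, and consider the conditions

$$r/\sqrt2\le a,\qquad s_\infty(r)+\varepsilon\le r.\tag{6}$$

They imply B(3) in every dimension, because s_d ≤ s_∞ and

$$s_\infty(r)^2-r^2/2=\big(1-\sqrt{a^2-r^2/2}\big)^2\ge0.$$

Put h = r/2−ε. Given the first condition of (6), the second is equivalent to r ≥ ε together with

$$\sqrt{a^2-r^2/2}\ge a-rh.$$

The right side is nonnegative, since rh ≤ r²/2 ≤ a² ≤ a. Squaring and dividing by r gives

$$2(1-\varepsilon)h\ge(h+\varepsilon)(1+2h^2).$$

Thus (6) implies h > 0 and ε ≤ F(h).

Conversely, suppose h > 0 and ε ≤ F(h), and put r = 2(h+ε). The same algebra gives a²−r²/2 ≥ (a−rh)², which implies (6).

The derivative F′(h) has the sign of 1−8h²−8h³−4h⁴. So the maximum of F on (0,∞) is ε\*, attained at h\*. This proves (a). It also shows that (6) has no solution when ε > ε\*.

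For (b), we may assume ε\* < ε < 1. The compact sets

$$I_d=\{r\ge0:\theta_dr\le a,\ s_d(r)+\varepsilon\le r\}$$

decrease with d. Their intersection is the solution set of (6), which is empty. Fix d ≥ 2 with I_d = ∅. Then Case 1 or Case 2 of §3.2 applies at every r > 0.

Start with two unit spheres X₁,X₂ ⊂ ℝᵈ at distance 2, and finite ε-dense subsets P₁,P₂ of them. Let r₀ be the least distance between distinct points of P₁, and let r₁ = dist(P₁,P₂) ≥ 2. For r ≤ r₀, the complex Rips(P₁,r) is disconnected.

By Remark 3 and compactness of [r₀,r₁], there are finitely many further spheres X₃,…,X_k of radii at least 1, with finite (ε,ε)-samples P₃,…,P_k, such that for every r ∈ [r₀,r₁] some Rips(P_j,r) is not homotopy equivalent to S^{d−1}. Here we take one copy of the sphere for each sample N ∪ S. Translate these pairs so that each new sphere is at distance more than r₁+2 from all the others.

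Put X = ⋃X_j and P = ⋃P_j. Then X has reach at least 1, and d_H(P,X) ≤ ε.

For r ≤ r₁, Rips(P,r) is a disjoint union of k nonempty complexes, at least one of which is not homotopy equivalent to S^{d−1}. So it is not homotopy equivalent to X.

For r > r₁ > 2ε, each Rips(P_j,r) is connected: the balls B(p,r/2) with p ∈ P_j cover the connected set X_j, and each of them meets it. In addition, an edge joins P₁ to P₂. So Rips(P,r) has fewer than k components, and again it is not homotopy equivalent to X. ∎

## 5. Proof of Theorem D

Let X ∈ 𝒳(κ,n,L), and put b₀ = min{L/3, ζ}. We have

$$\operatorname{cs}(b/2)>\theta_n\qquad(0\le b<\zeta).\tag{7}$$

For κ ≤ 0 this holds because cs ≥ 1. For κ > 0 it holds because cs(ζ/2) = θ_n. Since sn b = 2 sn(b/2) cs(b/2), it follows that J(b) ≤ b on [0,b₀]. In particular,

$$J(b_0)\le\min\{L/3,\ D_\kappa/2\}.\tag{8}$$

Triangle comparison and strict convexity of balls in the model plane give the following fact.

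> (†) If a triangle pxy has perimeter less than L, and d(p,x), d(p,y) ≤ ρ < D_κ/2, then every interior point of the side [x,y] is at distance less than ρ from p.

### 5.1 Balls beyond the convexity radius

The balls we need may fail to be convex in X, so we use their intrinsic geometry.

**Lemma 4.** *Let 0 < ρ < min{L/2, D_κ/2}. Let B be the closed ρ-ball about p, with its induced length metric d_B. Then d_B(x,y) = d(x,y) whenever d(x,y) < L−2ρ, and B is a compact CAT(κ) space. Any two points of B are joined by exactly one local geodesic in B, and it depends continuously on its endpoints.*

**Proof.** The first assertion follows from (†). Hence B is a compact length space whose small triangles are triangles of X, so it has curvature at most κ.

By [BH, II.4.16], such a space is CAT(κ) unless it contains an isometrically embedded circle. A short arc of such a circle, centred at a point farthest from p, would contradict (†).

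Finally, the d_B-diameter of B is at most 2ρ < D_κ. In a CAT(κ) space of diameter less than D_κ, local geodesics are geodesics, and these are unique and vary continuously [BH, II.1.4]. ∎

**Lemma 5.** *If 0 < ρ ≤ min{L/3, D_κ/2} and σ is a nonempty finite set of diameter less than L/3, then W = ⋂_{p∈σ}B(p,ρ) is empty or contractible.*

**Proof.** Apply Lemma 4 to closed balls of radius less than ρ. It shows that any x,y ∈ B(z,ρ) are joined by a unique local geodesic γ_z(x,y) in B(z,ρ), which is continuous in (x,y).

Let x,y ∈ W and p,q ∈ σ, and let p_t traverse a geodesic from p to q. The triangles xpq and ypq have perimeter less than L. By (†), x,y ∈ B(p_t,ρ) for all t.

The compact path γ_{p_t}(x,y) lies in B(p_{t′},ρ) for all t′ near t. By uniqueness it is locally constant in t, and hence constant. Thus γ_p(x,y) ⊂ B(q,ρ) for every q ∈ σ, that is, γ_p(x,y) ⊂ W. With p and y fixed, these paths contract W to y. ∎

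Next we prove Jung's inequality up to diameter b₀, without assuming that the set lies in a small ball. We use two known results.

- **Lang–Schroeder** [LS]. If a set A of at most m+1 points in a complete CAT(κ) space has radius less than D_κ/2, then sn(rad A) ≤ 2θ_m sn(diam A/2).
- **Ivanov's Helly theorem** [I, Theorem 1.1]. In a compact uniquely geodesic space of covering dimension at most n < ∞, a finite family of convex sets has a common point if every subfamily of at most n+1 sets does.

The proof decreases diameters by small perturbations, an idea used by Katz [Ka] and in [MW].

**Lemma 6.** *Every finite σ ⊂ X with diam σ < b₀ satisfies rad_X σ ≤ J(diam σ).*

**Proof.** *Step 1: the claim holds if rad_X σ < J(b₀).*

We may assume σ has at least two points. Let B be a closed ball of radius rad_X σ containing σ. By (8) and Lemma 4, B is CAT(κ) and d_B = d on σ. Every subset of σ has d_B-radius less than D_κ/2.

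The closed d_B-balls of radius J(diam σ) < D_κ/2 about the points of σ are convex. By Lang–Schroeder, any n+1 or fewer of them meet. So all of them meet, by Helly's theorem if n is finite and directly if n = ∞. Since d ≤ d_B, the claim follows.

*Step 2: let 0 < D < b₀, and let A be a nonempty finite set of diameter at most D, all of whose points are at distance D from x. Then there are points x′ arbitrarily close to x with d(x′,y) < D for all y ∈ A.*

For small h > 0 and y ∈ A, let y_h be the point of [x,y] at distance h from x. Let A_h be the set of these points. For y,z ∈ A, the triangle xyz has perimeter at most 3D < L. Comparison with the isosceles model triangle gives

$$\operatorname{sn}\frac{d(y_h,z_h)}2\le\frac{\operatorname{sn}h}{\operatorname{sn}D}\operatorname{sn}\frac{d(y,z)}2\le\frac{\operatorname{sn}h}{2\operatorname{cs}(D/2)}.$$

Step 1 applies to A_h when h is small. Together with (7), it yields

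$$\operatorname{sn}(\operatorname{rad}_XA_h)\le\frac{\theta_n}{\operatorname{cs}(D/2)}\operatorname{sn}h<\operatorname{sn}h.$$

A centre x′ of A_h therefore satisfies d(x,x′) < 2h and d(x′,y) < h+(D−h) = D for all y ∈ A.

*Step 3: the general case.*

Suppose σ is a counterexample with k points and diameter D₀ < b₀. By Step 1, the compact set

$$Z=\{\mathbf x\in X^k:\operatorname{diam}\mathbf x\le D_0,\ \operatorname{rad}_X\mathbf x\ge J(b_0)\}$$

is nonempty. Choose a tuple in Z of least diameter D. Then D > 0.

Move its entries one at a time by Step 2, taking A to be the set of entries currently at distance exactly D from the entry being moved. If there are none, leave that entry fixed. Make each move so small that distances already less than D remain so.

This produces tuples arbitrarily close to the chosen one with diameter less than D. They are not in Z, so their radii are less than J(b₀). By Step 1 their radii are at most J(D₀). By continuity, the chosen tuple also has radius at most J(D₀) < J(b₀), a contradiction. ∎

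### 5.2 Sufficiency

By Lemma 5, the balls of a small fixed radius form a good cover of X. So X has CW homotopy type.

Assume that b := r+2ε ≤ b₀ and that (1) holds. Let d_GH(X,Y) < ε, and choose a correspondence C ⊂ X × Y of distortion η < 2ε.

Let K be the complex with vertex set C whose simplices are the finite sets whose Y-projection has diameter less than r. The projection K → Rips(Y,r) has a simplicial section, and the composite K → K is contiguous to the identity. Hence K ≃ Rips(Y,r).

Put

$$\rho=\min\{J(b),\,r-\eta\},\qquad U_\alpha=\bigcap_{(x,y)\in\alpha}B(x,\rho)\quad(\alpha\in K).$$

The X-projection of α has diameter less than b. Its radius is less than J(b) by Lemma 6, and less than r−η by (1). So ρ > 0 and U_α is nonempty. By (8) and Lemma 5, U_α is contractible.

Given z ∈ X, choose (z,y_z) ∈ C. This is a vertex of K_z. Every vertex (x,y) of K_z satisfies

$$d(y,y_z)\le d(x,z)+\eta<\rho+\eta\le r.$$

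So K_z is a cone, and Theorem A gives Rips(Y,r) ≃ X.

By Lemma 6, D(3) implies (1) for every X in the class. Hence D(3) ⇒ D(1), and D(1) ⇒ D(2) is trivial.

For the last assertion of Theorem D, use the same argument with Y = X, the diagonal correspondence, and ρ = J(r) ≤ r.

### 5.3 Necessity

The next lemma shows that (1) is necessary, with no curvature assumption.

**Lemma 7.** *Let X be a compact metric space containing a finite set σ with diam σ < r+2ε and rad_X σ > r−2ε. Then some finite metric space Y satisfies d_GH(X,Y) < ε and Rips(Y,r) ≄ X.*

**Proof.** Choose η ∈ (0,2ε) with diam σ < r+η and rad_X σ > r−η. Then choose r′ ∈ (0,r) with

$$r'\ge\max\{r-\eta,\ \operatorname{diam}\sigma-\eta\}.$$

Let N ⊂ X be finite, with d_H(N,X) < ε−η/2.

On the abstract disjoint union N ⊔ σ, join every two distinct elements u,v by an edge of length d(u,v)+η. Also join every two distinct elements of σ by a *shortcut* of length r′. Let d′ be the resulting path metric.

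A shortest path uses at most one shortcut, since a subpath beginning with one shortcut and ending with another can be replaced by a single shortcut or deleted. A shortcut from p to q has length at least d(p,q)−η. Hence |d′−d| ≤ η. For every S ⊂ σ, the space Y_S = (N ⊔ S, d′) therefore satisfies

$$d_{GH}(X,Y_S)\le\eta/2+d_H(N,X)<\varepsilon.$$

The set σ has d′-diameter at most r′ < r. Given u ∈ N, choose p ∈ σ with d(u,p) > r−η. A path from u to p without a shortcut has length at least d(u,p)+η > r. A path with a shortcut has length at least η+r′ ≥ r. Thus σ is a maximal simplex of Rips(Y_σ,r), and Lemma 1 applies. ∎

It remains to prove D(2) ⇒ D(3). Put b = r+2ε and suppose D(3) fails. In each case we give X ∈ 𝒳(κ,n,L) and σ satisfying the hypotheses of Lemma 7.

**Case 1: b > L/3.** Choose e with max{L/3, r−2ε} < e < b. Let X be a circle of length 3e. Its triangles of perimeter less than L are degenerate, so it belongs to the class. Three equally spaced points have diameter and radius both equal to e.

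**Case 2: b > ζ.** Here κ > 0. Choose a finite m ≤ n and R ≥ 1/√κ such that

$$r-2\varepsilon<e:=R\arccos\Big(-\frac1{m+1}\Big)<b.$$

Let X be the round m-sphere of radius R, which is CAT(κ). The vertices of an inscribed regular (m+1)-simplex have diameter e, and radius at least e by (2).

**Case 3: b ≤ ζ and J(b) > r−2ε.** Choose a finite m ≤ n and e ∈ (0,b) such that the regular m-simplex of edge e in the m-dimensional model space of curvature κ has circumradius ρ > r−2ε. Then ρ < D_κ/2. Let σ be its vertex set and X its closed circumscribed ball, which is convex and hence CAT(κ). By symmetry and uniqueness of the centre [BH, II.2.7], rad_X σ = ρ.

This completes the proof of Theorem D. ∎

**Remark 8 (persistence).** In §3.1 and §5.2, the radius ρ is nondecreasing in r. Fix a sample, and suppose r ≤ r′ both satisfy B(3), or both satisfy D(3). By the naturality in Theorem A, the inclusion of the Rips complex at scale r into the one at scale r′ is a homotopy equivalence, compatible up to homotopy with the equivalences to X.
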